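# Automorphisms of $\mathcal P(\lambda)/[\lambda]^{<\lambda}$: singular cardinals, the constructible universe, and Cohen forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kellner and Shelah proved that $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ has a nowhere trivial automorphism if $\lambda$ is inaccessible and $2^\lambda=\lambda^+$. We extend this to singular strong limit cardinals satisfying $\square_\lambda$, and in both cases we obtain $2^{2^\lambda}$ such automorphisms. The theorem does not extend to successor cardinals: if $V=L$, every automorphism at a successor cardinal is trivial. So in $L$ a nontrivial automorphism exists exactly when $\lambda$ is a limit cardinal. We also show that Cohen forcing adds nowhere trivial automorphisms, given by an explicit formula. It follows that GCH is consistent with nowhere trivial automorphisms at every infinite cardinal, and that one Cohen real over any ground model adds a nowhere trivial automorphism of $\mathcal P(\omega)/\mathrm{fin}$.

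## 1. Introduction

For infinite cardinals $\mu\le\lambda$ put
$$B_{\lambda,\mu}=\mathcal P(\lambda)/[\lambda]^{<\mu},\qquad B_\lambda=B_{\lambda,\lambda}.$$
We write $[A]$ for the class of $A$, and $g[A]$ for the image of $A$ under $g$. An injection $g:X\to\lambda$, where $X\subseteq\lambda$, *induces* an automorphism $\pi$ of $B_{\lambda,\mu}$ *on $X$* if $\pi([A])=[g[A]]$ for all $A\subseteq X$. We call $\pi$ *trivial* if this happens for some $X$ with $|\lambda\setminus X|<\mu$. We call it *nowhere trivial* if this happens for no $X$ with $|X|\ge\mu$. A nowhere trivial automorphism of $B_\lambda$ is also nowhere trivial in the sense of [KS], where only permutations $g$ are considered.

### Previous results

*Existence.* Rudin [R] showed that CH gives nontrivial automorphisms of $B_\omega$. For inaccessible $\lambda$ with $2^\lambda=\lambda^+$, Shelah and Steprāns [SS15] obtained a nontrivial automorphism of $B_\lambda$. Kellner and Shelah [KS, Theorem 5.3] obtained a nowhere trivial one. Using a special iteration, they also forced a nowhere trivial automorphism with $\lambda$ inaccessible and $2^\lambda$ a large regular cardinal [KS, Theorem 6.1].

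Shelah and Steprāns [SS18], for $\lambda=\omega_1$, and Poór and Zhang [PZ], for inaccessible $\lambda$, forced nontrivial automorphisms of $\mathcal P(\lambda)/\mathrm{fin}$ that are trivial on all sets of size less than $\lambda$. These induce nontrivial automorphisms of $B_{\lambda,\mu}$ for all infinite $\mu\le\lambda$.

*Rigidity.* Larson and McKenney [LM] and Kellner, Shelah and Tănasie [KST] proved triviality theorems from Martin's Axiom. In particular, MA makes all automorphisms of $B_\lambda$ trivial for regular uncountable $\lambda<2^{\aleph_0}$. It is also consistent that $\lambda$ is inaccessible, $2^\lambda=\lambda^{++}$, and $B_\lambda$ has no nowhere trivial automorphism [KST].

*Cohen extensions.* Shelah and Steprāns [SS89] found nontrivial automorphisms of $B_\omega$ after adding $\aleph_2$ Cohen reals to a model of CH. Brian and Dow [BD] extended this to fewer than $\aleph_\omega$ Cohen reals, and to larger numbers under further hypotheses on the ground model.

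### New results

**Theorem A.** *Let $\lambda$ be a strong limit cardinal with $2^\lambda=\lambda^+$. If $\lambda$ is singular, assume $\square_\lambda$. Then $B_\lambda$ has $2^{2^\lambda}$ nowhere trivial automorphisms.*

For inaccessible $\lambda$ the hypothesis is exactly that of [KS], and the number of automorphisms is the largest possible. The next theorem shows that "strong limit" cannot be dropped, even in the presence of GCH, diamond and square.

**Theorem B.** *If $V=L$ and $\lambda$ is an infinite successor cardinal, then every automorphism of $B_\lambda$ is induced by a permutation of $\lambda$.*

Let $\mathrm{Fn}(I,2,\kappa)$ be the poset of partial functions from $I$ to $2$ of size less than $\kappa$. Put $\mathrm{Add}(\lambda,\theta)=\mathrm{Fn}(\theta\times\lambda,2,\lambda)$.

**Theorem C.** *Let $\kappa\le\lambda$ be infinite cardinals with $\kappa^{<\kappa}=\kappa$, and let $\theta\ge1$ be a cardinal. Then $\mathrm{Fn}(\theta\times\lambda,2,\kappa)$ forces the following for every cardinal $\mu$ with $\kappa\le\mu\le\lambda$. There is a group embedding*
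$$(\mathcal P(\theta)^V,\triangle)\longrightarrow\mathrm{Aut}(B_{\lambda,\mu}),\qquad S\longmapsto\pi_S,$$
*such that $\pi_S$ is nowhere trivial whenever $S\ne\emptyset$.*

**Corollary D.**

1. *Assume $V=L$. If $\lambda$ is a limit cardinal (including $\omega$), then $B_\lambda$ has $2^{2^\lambda}$ nowhere trivial automorphisms. For every other infinite $\lambda$, all automorphisms of $B_\lambda$ are trivial.*
2. *If $0^\sharp$ does not exist, then $B_\lambda$ has $2^{2^\lambda}$ nowhere trivial automorphisms for every singular strong limit $\lambda$.*
3. *If $\lambda^{<\lambda}=\lambda$ and $\theta\geq 1$, then $\mathrm{Add}(\lambda,\theta)$ adds a nowhere trivial automorphism of $B_\lambda$. If $\theta$ is infinite and $\theta^\lambda=\theta$, it forces that $2^\lambda=\theta$ and that there are $2^{2^\lambda}$ such automorphisms.*
4. *If ZFC is consistent, then so is ZFC + GCH + "for every infinite cardinal $\lambda$, the algebra $B_\lambda$ has $2^{2^\lambda}$ nowhere trivial automorphisms".*

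Item 3 strengthens the forcing theorem of [KS]: $\lambda$ need not be inaccessible, and $2^\lambda$ need not be regular. For $\lambda=\omega$ it removes all hypotheses on the ground model and on the number of Cohen reals from the existence theorem of [BD], and it strengthens "nontrivial" to "nowhere trivial". We do not address the further conclusion of [BD] that all ground-model automorphisms extend.

To my knowledge, no nontrivial automorphism of $B_\lambda$ was previously known for singular $\lambda$, and no model of GCH was known in which all automorphisms of some $B_\lambda$ are trivial.

Sections 2, 3 and 4 are independent of each other. In Sections 2 and 3, *small* means of size less than $\lambda$, and $=^*$ and $\subseteq^*$ are taken modulo small sets.

## 2. Strong limit cardinals

As in [KS], the automorphism will be a limit of $\lambda^+$ trivial ones, with one potential trivialization defeated at each step. The construction in [KS] passes through limit stages using clubs of $\lambda$, and depends on regularity. We use infinite products of involutions instead.

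### 2.1. A subadditive function

Recall that $\square_\lambda$ provides clubs $C_\beta\subseteq\beta$ of order type at most $\lambda$, for limit $\beta<\lambda^+$, such that $C_\eta=C_\beta\cap\eta$ whenever $\eta<\beta$ is a limit point of $C_\beta$. Functions of the following kind are due to Todorcevic; see [T]. We include a proof covering both of our cases.

**Lemma 2.1.** *Suppose that $\lambda$ is regular, or that $\lambda$ is singular and $\square_\lambda$ holds. There is $\rho:[\lambda^+]^2\to\lambda$ such that for all $\alpha<\beta<\gamma<\lambda^+$ and $\nu<\lambda$:*

- *(ρ1) $\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\}$;*
- *(ρ2) $\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}$;*
- *(ρ3) the set $D(\beta,\nu)=\{\alpha<\beta:\rho(\alpha,\beta)\le\nu\}$ is small.*

*Proof.* For limit $\beta<\lambda^+$ fix a club $C_\beta\subseteq\beta$ of order type at most $\lambda$. In the singular case use a $\square_\lambda$-sequence. Define $e_\beta:\beta\to\lambda$ recursively. Let $e_0=\emptyset$ and $e_{\beta+1}=e_\beta\cup\{(\beta,0)\}$. For limit $\beta$ let
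$$e_\beta(\alpha)=\max\{\operatorname{otp}(C_\beta\cap\alpha),\ e_{n_\beta(\alpha)}(\alpha)\},\qquad\text{where } n_\beta(\alpha)=\min(C_\beta\setminus(\alpha+1)).$$

If $\beta$ is a limit and $e_\beta(\alpha)\le\nu$, then $n_\beta(\alpha)$ is among the first $\nu+2$ elements of $C_\beta$, and $e_{n_\beta(\alpha)}(\alpha)\le\nu$. By induction on $\beta$, the set $\{\alpha:e_\beta(\alpha)\le\nu\}$ is therefore small in the regular case, and has size at most $|\nu|+\aleph_0<\lambda$ in the singular case.

Say that $e\approx e'$ on a set $I$ if, for some $\nu<\lambda$, we have $\max\{e(\alpha),\nu\}=\max\{e'(\alpha),\nu\}$ for all $\alpha\in I$. Any larger $\nu$ then works too. So $\approx$ is transitive, and the sets on which $e\approx e'$ are closed under unions of fewer than $\operatorname{cf}\lambda$ sets.

We show by induction on $\beta$ that $e_\beta\approx e_\gamma$ on $\gamma$ for all $\gamma<\beta$. The successor step is immediate. Let $\beta$ be a limit. For $\delta\in C_\beta$ put $I_\delta=\{\alpha<\gamma:n_\beta(\alpha)=\delta\}$. On $I_\delta$ we have $e_\beta\approx e_\delta$, because $\operatorname{otp}(C_\beta\cap\gamma)<\lambda$, and $e_\delta\approx e_\gamma$ by induction. Fewer than $\lambda$ of the $I_\delta$ are nonempty, which finishes the regular case.

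In the singular case, let $\eta$ be the largest limit point of $C_\beta$ that is at most $\gamma$, or $0$ if there is none. On $\eta$ we have $e_\beta=e_\eta\approx e_\gamma$. The interval $[\eta,\gamma)$ meets only finitely many $I_\delta$. This completes the induction.

For $\beta<\gamma$ let $\rho(\beta,\gamma)$ be the least $\nu\ge e_\gamma(\beta)$ witnessing $e_\beta\approx e_\gamma$ on $\beta$. Then (ρ3) follows from the smallness proved above. Suppose $\alpha<\beta<\gamma$ and $\rho(\beta,\gamma)\le\nu$. The functions $\max\{e_\beta,\nu\}$ and $\max\{e_\gamma,\nu\}$ agree on $\alpha+1$, so $\rho(\alpha,\beta)\le\nu$ if and only if $\rho(\alpha,\gamma)\le\nu$. This gives (ρ1) and (ρ2). ∎

### 2.2. Infinite products

We count the identity as an involution. The *pairs* of an involution are its two-element orbits. A set *splits* a pair if it contains exactly one of its elements.

Let $\langle t_\alpha:\alpha\in I\rangle$ be involutions of $\lambda$, indexed by a set of ordinals. Call the sequence *convergent* if there are no indices $\alpha_0<\alpha_1<\cdots$ and pairs $P_n$ of $t_{\alpha_n}$ with $P_n\cap P_{n+1}\ne\emptyset$ for all $n<\omega$. In a convergent sequence, each point is moved by only finitely many $t_\alpha$.

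For a convergent sequence, define the *run* of a point $x$ as follows. Apply to $x$ the $t_\alpha$ of largest index that moves it. Apply to the result the $t_\beta$ of largest index $\beta<\alpha$ that moves it, and continue in this way. The indices decrease, so the run stops after finitely many steps, possibly none. Its last point is, by definition, $\big(\prod_{\alpha\in I}t_\alpha\big)(x)$.

There is also an upward run. It starts with the least index that moves the given point, and then always uses the least larger index that moves the current point. It stops by convergence. A run of either kind, read backwards, is a run of the other kind. Hence the product is a permutation of $\lambda$. From the definition, for every ordinal $\beta$,
$$\prod_{\alpha\in I}t_\alpha=\Big(\prod_{\alpha\in I\cap\beta}t_\alpha\Big)\circ\Big(\prod_{\alpha\in I\setminus\beta}t_\alpha\Big).\tag{2.1}$$

**Lemma 2.2.** *Let $\langle t_\alpha:\alpha\in I\rangle$ be convergent, with product $f$.*

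*(a) Suppose $\langle t'_\alpha:\alpha\in I\rangle$ is convergent, with product $f'$, and $\{(\alpha,z):t_\alpha(z)\ne t'_\alpha(z)\}$ is small. Then $f$ and $f'$ agree outside a small set.*

*(b) Suppose $A\subseteq\lambda$ and $\{(\alpha,z):z\text{ lies in a pair of }t_\alpha\text{ split by }A\}$ is small. Then $f[A]=^*A$.*

*Proof.* In either case let $E$ be the small set in the hypothesis. Put $u_\alpha=\prod_{\beta\in I,\,\beta>\alpha}t_\beta$. Then $u_\alpha(x)$ is the point that the run of $x$ has reached when it comes to the index $\alpha$. Each $u_\alpha$ is a permutation, so at most $|E|$ points $x$ satisfy $(\alpha,u_\alpha(x))\in E$ for some $\alpha$.

Let $x$ be any other point. In (a), the two sequences act in the same way on the current point at every index, so the two runs of $x$ coincide. In (b), no step of the run enters or leaves $A$, so $x\in A$ if and only if $f(x)\in A$. ∎

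### 2.3. Proof of Theorem A

Fix $\rho$ as in Lemma 2.1. Using $2^\lambda=\lambda^+$, list all subsets of $\lambda$ as $\langle A_\xi:\xi<\lambda^+\rangle$. List all injections into $\lambda$ with domain in $[\lambda]^\lambda$ as $\langle g_\xi:X_\xi\to\lambda\mid\xi<\lambda^+\rangle$. Fix pairwise disjoint $Z^0,Z^1,Z^2\in[\lambda]^\lambda$.

Given $s:\lambda^+\to2$, we construct an automorphism $\pi_s$. All unspecified choices are made using a fixed well-ordering that does not depend on $s$.

At stage $\xi<\lambda^+$ we choose, in this order:

- two-element sets $P_{\xi,\nu}\subseteq X_\xi$ for $\nu<\lambda$;
- a set $Z_\xi\in\{Z^0,Z^1,Z^2\}$;
- a finite family $\mathcal F_\xi\subseteq\mathcal P(\lambda)$.

**The pairs.** Choose $P_{\xi,\nu}$ by recursion on $\nu$ so that:

- (R1) $P_{\xi,\nu}$ is disjoint from $P_{\xi,\nu'}$ for $\nu'<\nu$, and from $P_{\alpha,\nu'}$ for $\alpha\in D(\xi,\nu)$ and $\nu'\le\nu$;
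- (R2) no member of $\bigcup_{\alpha\in D(\xi,\nu)}\mathcal F_\alpha$ splits $P_{\xi,\nu}$.

Requirement (R1) excludes a small set of points. Requirement (R2) mentions $\chi$ sets for some $\chi<\lambda$, and these cut $X_\xi$ into at most $2^\chi<\lambda$ cells. So some cell contains two points that are not excluded, and the choice is possible.

**The permutations.** Suppose the pairs and the sets $Z_\alpha$ have been chosen for all $\alpha<\gamma$. For $\alpha<\gamma$ let $t^\gamma_\alpha$ be the involution whose pairs are
$$P_{\alpha,\nu}\qquad(\nu\in Z_\alpha,\ \nu\ge\rho(\alpha,\gamma)).$$

*Claim 1. The sequence $\langle t^\gamma_\alpha:\alpha<\gamma\rangle$ is convergent.*

Let $\alpha<\beta<\gamma$. Suppose that a pair $P_{\alpha,\nu}$ of $t^\gamma_\alpha$ meets a pair $P_{\beta,\nu'}$ of $t^\gamma_\beta$. If $\nu\le\nu'$, then (ρ2) gives
$$\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}\le\nu',$$
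which contradicts (R1) for $P_{\beta,\nu'}$. So $\nu'<\nu$. A counterexample to convergence would therefore give an infinite decreasing sequence of ordinals. This proves Claim 1.

Put $f_\gamma=\prod_{\alpha<\gamma}t^\gamma_\alpha$.

**The choice of $Z_\xi$ and $\mathcal F_\xi$.** Let $W_\xi=\{\min P_{\xi,\nu}:\nu<\lambda\}\subseteq X_\xi$. By (2.1),
$$f_{\xi+1}=\Big(\prod_{\alpha<\xi}t^{\xi+1}_\alpha\Big)\circ t^{\xi+1}_\xi,$$
and the left factor does not depend on $Z_\xi$. The three candidates for $Z_\xi$ give three sets $t^{\xi+1}_\xi[W_\xi]$, any two of which differ in $\lambda$ points. So they give three distinct classes $[f_{\xi+1}[W_\xi]]$. At least two candidates therefore satisfy
$$f_{\xi+1}[W_\xi]\ne^* g_\xi[W_\xi].\tag{2.2}$$
Let $Z_\xi$ be the first such candidate if $s(\xi)=0$, and the second if $s(\xi)=1$. Finally put
$$\mathcal F_\xi=\{A_\xi,\ f_{\xi+1}^{-1}[A_\xi],\ W_\xi\}.$$
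This completes the recursion.

*Claim 2. If $\beta<\gamma$, then $\prod_{\alpha<\beta}t^\gamma_\alpha$ and $f_\beta$ agree outside a small set.*

Let $\nu=\rho(\beta,\gamma)$. By (ρ1) and (ρ2), for all $\alpha<\beta$,
$$\max\{\rho(\alpha,\beta),\nu\}=\max\{\rho(\alpha,\gamma),\nu\}.$$
So $t^\gamma_\alpha=t^\beta_\alpha$ unless $\alpha\in D(\beta,\nu)$. For $\alpha\in D(\beta,\nu)$, the two involutions can differ only on the sets $P_{\alpha,\nu'}$ with $\nu'<\nu$. Since $D(\beta,\nu)\times\nu$ is small, Lemma 2.2(a) proves Claim 2.

*Claim 3. If $A\in\mathcal F_\xi$ and $\xi<\gamma<\lambda^+$, then $f_\gamma[A]=^*f_{\xi+1}[A]$.*

We may assume $\gamma>\xi+1$. Suppose $\xi<\alpha<\gamma$ and $A$ splits a pair $P_{\alpha,\nu}$ of $t^\gamma_\alpha$. By (R2), $\rho(\xi,\alpha)>\nu$. Since $\rho(\alpha,\gamma)\le\nu$, (ρ2) gives $\rho(\xi,\gamma)>\nu$. Thus $(\alpha,\nu)$ belongs to the small set $D(\gamma,\rho(\xi,\gamma))\times\rho(\xi,\gamma)$. By Lemma 2.2(b),
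$$\Big(\prod_{\xi<\alpha<\gamma}t^\gamma_\alpha\Big)[A]=^*A.$$
Now apply (2.1) and Claim 2 with $\beta=\xi+1$. This proves Claim 3.

Every $A\subseteq\lambda$ belongs to some $\mathcal F_\xi$. So we may define $\pi_s([A])$ to be the eventual value of $[f_\gamma[A]]$ as $\gamma\to\lambda^+$. On any finite subset of $B_\lambda$, the map $\pi_s$ agrees with the automorphism induced by some $f_\gamma$. Hence it is an injective Boolean homomorphism.

By Claim 3, $\pi_s([f_{\xi+1}^{-1}[A_\xi]])=[A_\xi]$, so $\pi_s$ is onto. By Claim 3 and (2.2), $\pi_s([W_\xi])\ne[g_\xi[W_\xi]]$ for every $\xi$. So $\pi_s$ is nowhere trivial.

Suppose $s$ and $s'$ first differ at $\xi$. The two constructions agree until $Z_\xi$ is chosen. They therefore have the same $W_\xi$, and $\pi_s([W_\xi])\ne\pi_{s'}([W_\xi])$. We obtain $2^{\lambda^+}=2^{2^\lambda}$ nowhere trivial automorphisms. ∎

## 3. Successor cardinals in $L$

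We prove Theorem B. An automorphism gives, at almost every point of $\lambda$, two ultrapowers of one small model. We show that they are the same level of $L$, with the same ultrapower embedding. The comparison of levels is a standard condensation argument. The definition of the function $h$ in Step 4 follows [LM, Theorem 3.4].

Assume $V=L$ and $\lambda=\kappa^+$. *Almost all* means all but at most $\kappa$ many. In $B_\lambda$, the supremum of $\{[A_i]:i<\kappa\}$ is $[\bigcup_{i<\kappa}A_i]$. So every automorphism preserves unions and intersections of $\kappa$ sets, modulo small sets.

Suppose that some automorphism of $B_\lambda$ is not induced by a permutation. Let $F:\mathcal P(\lambda)\to\mathcal P(\lambda)$ be the $<_L$-least function for which $\pi([A])=[F(A)]$ defines such an automorphism. Let $F^-(A)$ be the $<_L$-least $B$ with $F(B)=^*A$. Thus $\pi^{-1}([A])=[F^-(A)]$.

Put $\Theta=\lambda^{++}$. The structure $L_\Theta=H(\Theta)$ satisfies $V=L$ and ZFC without the power set axiom. It contains $\mathcal P(\lambda)$ and all functions from $\mathcal P(\lambda)$ to itself. So $F$ and $F^-$ are definable in $L_\Theta$ from $\kappa$.

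Let $M$ be the set of elements definable in $L_\Theta$ from finitely many ordinals $\le\kappa$. Since $L_\Theta$ has definable Skolem functions, $M\prec L_\Theta$. Also $|M|=\kappa$, $\kappa+1\subseteq M$, and $F,F^-\in M$. Let $\mathcal A=M\cap\mathcal P(\lambda)$, and let $\mathcal H$ be the set of functions in $M$ with domain $\lambda$.

For an ultrafilter $U$ on the Boolean algebra $\mathcal A$, let $\operatorname{Ult}(M,U)$ be the ultrapower formed from the functions in $\mathcal H$. Łoś's theorem holds in the form
$$\operatorname{Ult}(M,U)\models\varphi([f_1]_U,\dots,[f_n]_U)\iff\{x<\lambda:L_\Theta\models\varphi(f_1(x),\dots,f_n(x))\}\in U,$$
because the functions choosing $<_L$-least witnesses belong to $\mathcal H$. Constant functions give an elementary embedding of $M$ into the ultrapower. Call $U$ *complete* if $\bigcap_{i<\kappa}A_i\in U$ whenever $\langle A_i:i<\kappa\rangle\in M$ and every $A_i$ is in $U$.

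For $y<\lambda$ put
$$U_y=\{A\in\mathcal A:y\in A\},\qquad U'_y=\{A\in\mathcal A:y\in F(A)\}.$$
Each $U_y$ is a complete ultrafilter. Its ultrapower is well-founded, since $[f]_{U_y}\mapsto f(y)$ embeds it in $(L_\Theta,\in)$.

**Step 1.** *For almost all $y$, the family $U'_y$ is a complete ultrafilter on $\mathcal A$, and for all $A\in\mathcal A$,*
$$A\in U'_y\iff F(A)\in U_y,\qquad A\in U_y\iff F^-(A)\in U'_y.\tag{3.1}$$

Modulo small sets, $F$ preserves the Boolean operations and intersections of $\kappa$ sets, and $F(F^-(A))=^*A$. There are only $\kappa$ instances of these identities with arguments in $M$. Any $y$ outside the union of their exceptional sets is as required.

**Step 2.** *For almost all $y$, the model $\operatorname{Ult}(M,U'_y)$ is well-founded.*

For $f,g\in\mathcal H$ put $E_{g,f}=\{x<\lambda:g(x)\in f(x)\}\in\mathcal A$. Suppose that the set $Y$ of points which satisfy Step 1 and give an ill-founded ultrapower has size $\lambda$. For $y\in Y$ choose $f^y_n\in\mathcal H$ such that $y\in F(E_{f^y_{n+1},f^y_n})$ for all $n<\omega$. Let $Y_{n,f}=\{y\in Y:f^y_n=f\}$. For all $n<\omega$ and $f,g\in\mathcal H$,
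$$Y=\bigcup_{f\in\mathcal H}Y_{n,f},\qquad Y_{n,f}\cap Y_{n+1,g}\subseteq F(E_{g,f}).$$

These sets need not belong to $M$, but we can apply $\pi^{-1}$ to them. Put $X=F^-(Y)$ and $X_{n,f}=F^-(Y_{n,f})$. Then $|X|=\lambda$. Since $|\mathcal H|=\kappa$,
$$X\subseteq^*\bigcup_{f\in\mathcal H}X_{n,f},\qquad X_{n,f}\cap X_{n+1,g}\subseteq^*E_{g,f}.$$
There are $\kappa$ inclusions here, so some $x\in X$ is an exception to none of them. For each $n$ choose $f_n$ with $x\in X_{n,f_n}$. Then $f_{n+1}(x)\in f_n(x)$ for all $n$, which is impossible.

Call $y$ *good* if it satisfies the conclusions of Steps 1 and 2. For good $y$, identify the two ultrapowers with their transitive collapses. These are elementarily equivalent to $L_\Theta$, so they are levels of $L$. Write the embeddings as
$$j:M\to L_\beta=\operatorname{Ult}(M,U_y),\qquad j':M\to L_{\beta'}=\operatorname{Ult}(M,U'_y).$$

**Step 3.** *If $y$ is good, then $\beta=\beta'$ and $j=j'$.*

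Let $U$ be either ultrafilter. By completeness, every function from $\lambda$ to $\kappa$ in $M$ is constant on a set in $U$. Hence $j$ and $j'$ are the identity on $\kappa+1$. By Łoś's theorem, the subsets of $\kappa$ in $\operatorname{Ult}(M,U)$ are then exactly the sets
$$\{i<\kappa:A_i\in U\},$$
where $\langle A_i:i<\kappa\rangle\in M$ is a sequence of subsets of $\lambda$. Applying $F$ or $F^-$ termwise to such a sequence gives another one in $M$. So (3.1) yields
$$\mathcal P(\kappa)\cap L_\beta=\mathcal P(\kappa)\cap L_{\beta'}.\tag{3.2}$$

Every element of $L_\beta$ has the form $j(f)(u)$, where $f\in\mathcal H$ and $u=[\mathrm{id}]_{U_y}$. Each such $f$ is definable in $M$ from ordinals $\le\kappa$. So every element of $L_\beta$ is definable in $L_\beta$ from $u$ and ordinals $\le\kappa$.

Suppose $\beta<\beta'$. Then $L_\beta$ and its satisfaction relation belong to $L_{\beta'}$. By enumerating definitions, $L_{\beta'}$ obtains a surjection from $\kappa$ onto $L_\beta$. By (3.2), its range contains every subset of $\kappa$ in $L_{\beta'}$. This contradicts Cantor's diagonal argument inside $L_{\beta'}$. The case $\beta'<\beta$ is symmetric, so $\beta=\beta'$.

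Now $j$ and $j'$ are elementary embeddings of $M$ into the same structure, and they agree on $\kappa+1$. Every element of $M$ is definable from members of $\kappa+1$, so $j=j'$.

**Step 4.** *There is $h:\lambda\to\lambda$ such that $F(A)=^*h^{-1}[A]$ for all $A\subseteq\lambda$.*

By GCH and elementarity there is a bijection $\eta:\lambda\to\mathcal P(\kappa)$ in $M$. For $i<\kappa$ let $R_i=\{x:i\in\eta(x)\}$. Define $h:\lambda\to\lambda$ by
$$\eta(h(x))=\{i<\kappa:x\in F(R_i)\}.$$
Then $h\in M$. For good $y$,
$$j(\eta)([h]_{U_y})=\{i:F(R_i)\in U_y\}=\{i:R_i\in U'_y\}=j'(\eta)([\mathrm{id}]_{U'_y}).$$
Since $j(\eta)=j'(\eta)$ is injective, $[h]_{U_y}=[\mathrm{id}]_{U'_y}$. So for every $A\in\mathcal A$,
$$y\in F(A)\iff[\mathrm{id}]_{U'_y}\in j'(A)\iff[h]_{U_y}\in j(A)\iff h(y)\in A.$$
Almost all $y$ are good, so $F(A)=^*h^{-1}[A]$ for all $A\in\mathcal A$. Since $F,h\in M\prec L_\Theta$, the same holds for all $A\subseteq\lambda$.

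**Step 5.** *The automorphism $\pi$ is induced by a permutation.*

This step is standard; compare [LM, Lemma 2.2]. The set $\lambda\setminus\operatorname{ran}h$ is small, because $\pi$ sends its class to $0$. Choose $T\subseteq\lambda$ such that $h$ maps $T$ bijectively onto $\operatorname{ran}h$. As $\pi$ is onto, $T=^*h^{-1}[A]$ for some $A$. Then $\operatorname{ran}h\setminus A=h[T\setminus h^{-1}[A]]$ is small. So $A=^*\lambda$, and hence $T=^*\lambda$.

Thus $(h\restriction T)^{-1}$ is a bijection between sets with small complements, and it induces $\pi$. Remove $\kappa$ further points from its domain. The complements of its domain and range then both have size $\kappa$, so it extends to a permutation of $\lambda$ inducing $\pi$. This contradicts the choice of $F$ and proves Theorem B. ∎

## 4. Cohen forcing

We prove Theorem C with an additional factor, which is needed for Corollary D(4). Let
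$$\mathbb R=\mathrm{Fn}(\theta\times\lambda,2,\kappa)\times\mathbb Q,$$
where $|\mathbb Q|\le\kappa$ and $\mathbb R$ forces that $\kappa$ is a regular cardinal. Theorem C is the case of trivial $\mathbb Q$. Indeed, $\kappa^{<\kappa}=\kappa$ makes $\kappa$ regular, and the first factor is ${<}\kappa$-closed.

Let $G$ be $\mathbb R$-generic over $V$, and fix a cardinal $\mu$ with $\kappa\le\mu\le\lambda$. By the $\Delta$-system lemma, $\mathbb R$ is $\kappa^+$-cc. So all cardinals $\ge\kappa$ are preserved. We also have:

(∗) Every subset of $\lambda$ of size less than $\mu$ in $V[G]$ is contained in a set of size less than $\mu$ from $V$.

For $\mu>\kappa$ this follows from the chain condition. For $\mu=\kappa$, the chain condition gives a cover of size $\kappa$ in $V$. Enumerate the cover in type $\kappa$ in $V$, and use the regularity of $\kappa$ in $V[G]$.

### 4.1. The automorphisms

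For $S\subseteq\theta$ in $V$ and $x<\lambda$, let $\sigma_{S,x}$ be the automorphism of $\mathbb R$ that exchanges the values $0$ and $1$ at the coordinates in $S\times\{x\}$ and changes nothing else. Then
$$\sigma_{S,x}\circ\sigma_{S',x}=\sigma_{S\triangle S',x}.$$
Each condition is fixed by $\sigma_{S,x}$ for all but fewer than $\kappa$ many $x$.

For a name $\dot A$ for a subset of $\lambda$, define the name
$$T_S\dot A=\{(\check x,r):x<\lambda,\ r\in\mathbb R,\ \sigma_{S,x}(r)\Vdash\check x\in\dot A\}.$$
For every generic filter $H$, the filter $\sigma_{S,x}[H]$ is also generic, and
$$x\in(T_S\dot A)^H\iff x\in\dot A^{\sigma_{S,x}[H]}.\tag{4.1}$$
In words: to decide whether $x$ belongs to the new set, flip the generic at $x$ and evaluate the old name. In $V[G]$ define, on $B_{\lambda,\mu}$,
$$\pi_S([\dot A^G])=[(T_S\dot A)^G].$$

**The map is well defined.** Suppose $|\dot A^G\triangle\dot B^G|<\mu$. By (∗) there are $K\in V$ of size less than $\mu$ and $r\in G$ with $r\Vdash\dot A\triangle\dot B\subseteq\check K$. For all but fewer than $\mu$ many $x$, we have $x\notin K$ and $\sigma_{S,x}(r)=r$. For such $x$ the generic filter $\sigma_{S,x}[G]$ contains $r$. By (4.1), $x\in(T_S\dot A)^G$ if and only if $x\in(T_S\dot B)^G$.

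It suffices to use nice names, which form a set in $V$. So $\pi_S\in V[G]$.

**It is an automorphism.** Apply (4.1) to names that the trivial condition forces to denote $\dot A\cup\dot B$ and $\lambda\setminus\dot A$. This shows that $\pi_S$ is a Boolean homomorphism. Applying (4.1) twice gives
$$x\in(T_ST_{S'}\dot A)^G\iff x\in(T_{S'}\dot A)^{\sigma_{S,x}[G]}\iff x\in\dot A^{\sigma_{S\triangle S',x}[G]}.$$
So $\pi_S\circ\pi_{S'}=\pi_{S\triangle S'}$. Since $\pi_\emptyset$ is the identity, each $\pi_S$ is its own inverse, and $S\mapsto\pi_S$ is a group homomorphism into $\mathrm{Aut}(B_{\lambda,\mu})$.

For $i<\theta$ let $C_i$ be the set of $x<\lambda$ such that the generic function has value $1$ at $(i,x)$. By (4.1),
$$\pi_S([A])=[A]\quad(A\in\mathcal P(\lambda)^V),\qquad\qquad\pi_S([C_i])=[\lambda\setminus C_i]\quad(i\in S).\tag{4.2}$$

### 4.2. Nowhere triviality

**Lemma 4.1.** *In $V[G]$, let $g:X\to\lambda$ be an injection without fixed points, where $X\subseteq\lambda$ and $|X|\ge\mu$. Then there is $A\in\mathcal P(\lambda)^V$ with $|g[A\cap X]\setminus A|\ge\mu$.*

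*Proof.* By mixing names, choose a name $\dot g$ for $g$ which the trivial condition forces to be such an injection. Work in $V$.

*Claim. If $K\subseteq\lambda$ and $|K|<\mu$, there are disjoint $A,A'\subseteq\lambda\setminus K$ of size $\kappa$ such that $\dot g$ is forced to map $\kappa$ many points of $A$ into $A'$.*

Choose names $\dot x_\xi$, for $\xi<\kappa$, that are forced to be distinct points of $\operatorname{dom}\dot g$, with $\dot x_\xi$ and $\dot y_\xi:=\dot g(\dot x_\xi)$ outside $K$. The $\dot y_\xi$ are then also forced to be distinct. For each $\xi$ fix a maximal antichain deciding $(\dot x_\xi,\dot y_\xi)$. By the chain condition, all these antichains lie in
$$\mathbb R_J=\mathrm{Fn}(J,2,\kappa)\times\mathbb Q$$
for some $J\subseteq\theta\times\lambda$ of size at most $\kappa$. This is a factor of $\mathbb R$ of size at most $\kappa$. List it as $\langle r_\varepsilon:\varepsilon<\kappa\rangle$, with each condition appearing cofinally often.

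Recursively choose $r'_\varepsilon\le r_\varepsilon$ in $\mathbb R_J$, and distinct ordinals $a_\varepsilon,a'_\varepsilon\in\lambda\setminus K$ not used earlier, such that
$$r'_\varepsilon\Vdash\dot g(a_\varepsilon)=a'_\varepsilon.$$
To do so, note that fewer than $\kappa$ ordinals have been used. So some $r\le r_\varepsilon$ forces, for a particular $\xi$, that neither $\dot x_\xi$ nor $\dot y_\xi$ has been used. Extend $r$ below a member of the $\xi$-th antichain, and let $r'_\varepsilon$ be the restriction of this extension to $\mathbb R_J$. It is still below $r_\varepsilon$ and below that member of the antichain. Let $a_\varepsilon,a'_\varepsilon$ be the decided values. They are distinct because $\dot g$ has no fixed points.

For each $\delta<\kappa$, the set $\{r'_\varepsilon:\delta\le\varepsilon<\kappa\}$ is dense in $\mathbb R_J$. So every generic filter contains $r'_\varepsilon$ for cofinally many $\varepsilon$, and hence for $\kappa$ many. The sets $A=\{a_\varepsilon:\varepsilon<\kappa\}$ and $A'=\{a'_\varepsilon:\varepsilon<\kappa\}$ prove the Claim.

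If $\mu=\kappa$, apply the Claim with $K=\emptyset$. If $\mu>\kappa$, apply it recursively to obtain $A_\zeta,A'_\zeta$ for $\zeta<\mu$, using
$$K=\bigcup_{\zeta'<\zeta}(A_{\zeta'}\cup A'_{\zeta'})$$
at step $\zeta$. This set has size at most $|\zeta|\cdot\kappa<\mu$. The sets $A'_\zeta$ are pairwise disjoint and miss $A=\bigcup_{\zeta<\mu}A_\zeta$. Each of them meets $g[A\cap X]$, so $A$ is as required. ∎

Now let $S\ne\emptyset$. Suppose that an injection $g:X\to\lambda$ with $|X|\ge\mu$ induces $\pi_S$ on $X$. Then
$$[g[A\cap X]]\le\pi_S([A])\qquad\text{for all }A\subseteq\lambda.\tag{4.3}$$
Fix $i\in S$, and apply (4.3) to $C_i$ and to its complement. By (4.2), $g$ has fewer than $\mu$ fixed points. Remove them from $X$.

Lemma 4.1 now gives $A\in V$ with $[g[A\cap X]]\not\le[A]$. But $[A]=\pi_S([A])$ by (4.2), which contradicts (4.3).

So $\pi_S$ is nowhere trivial. In particular it is not the identity, and the homomorphism $S\mapsto\pi_S$ is injective. This proves Theorem C. ∎

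## 5. Proof of Corollary D

**(1)** In $L$, GCH holds, and $\square_\lambda$ holds for every uncountable cardinal $\lambda$ [Jen]. Every limit cardinal is therefore a strong limit satisfying the hypotheses of Theorem A. Theorem B covers the successor cardinals.

**(2)** Suppose $0^\sharp$ does not exist. By Jensen's covering theorem, the singular cardinal hypothesis holds, and $(\lambda^+)^L=\lambda^+$ for every singular $\lambda$ [J, Chapter 18]. So a singular strong limit $\lambda$ satisfies $2^\lambda=\lambda^+$, and a $\square_\lambda$-sequence of $L$ is a $\square_\lambda$-sequence in $V$. Apply Theorem A.

**(3)** Apply Theorem C with $\kappa=\mu=\lambda$. It gives the first assertion, and for infinite $\theta$ it gives $(2^\theta)^V$ nowhere trivial automorphisms. The forcing is ${<}\lambda$-closed and $\lambda^+$-cc, so it preserves cardinals. If $\theta^\lambda=\theta$, counting nice names shows that it forces $2^\lambda=\theta$ and leaves $2^\theta$ unchanged.

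**(4)** Force over $L$ with the Easton product of the posets $\mathrm{Add}(\nu,\nu^+)$ for all regular $\nu$. We use the standard facts about this forcing [J, Theorem 15.18 and its proof]. The extension satisfies ZFC + GCH and has the same cardinals and cofinalities as $L$. For regular $\lambda$, all its subsets of $\lambda$ lie in the intermediate extension by
$$\mathrm{Add}(\lambda,\lambda^+)\times\mathbb Q,$$
where $\mathbb Q$ is the part of the product below $\lambda$.

In $L$ we have $|\mathbb Q|\le\lambda^{<\lambda}=\lambda$. So Section 4, with $\kappa=\mu=\lambda$ and $\theta=\lambda^+$, gives $\lambda^{++}$ nowhere trivial automorphisms of $B_\lambda$ in the intermediate extension. The full extension has the same subsets of $\lambda$ and the same partial functions from $\lambda$ to $\lambda$. Hence they remain nowhere trivial automorphisms there.

For singular $\lambda$, the $\square_\lambda$-sequence of $L$ remains a $\square_\lambda$-sequence, because cardinals are preserved. Since GCH holds, Theorem A applies in the extension. ∎

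We leave open whether $\square_\lambda$ can be omitted from the singular case of Theorem A. It is used only in Lemma 2.1.
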